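\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{slopetheorem}{The Slope Theorem}
\newtheorem*{volumetheorem}{Mirzakhani's Estimate}

\newcommand{\M}{\overline{M}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Sp}{\overline{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Fibrations of moduli spaces of curves with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space $\M_g$ of stable curves has no fibrations. Its finite covers can have them, as the Prym map shows in genus at most five. In this paper it is proved that there is a genus $g_0$, independent of the level $\ell$, such that the compactified moduli space $\M_g[\ell]$ of curves with level structure has no fibrations for $g\ge g_0$. More strongly, every nonzero divisor class that is nonnegative on the one-dimensional boundary strata is big (Theorem \ref{main}). The same is proved for spin curves when $g\ge5$ and for full level two when $g\ge47$. The moduli space of stable Prym curves has a fibration if and only if $g\le5$ (Theorem \ref{two}).
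\end{abstract}

\maketitle

\section{Introduction}

A \emph{fibration} of a complex projective variety $Y$ is a surjective morphism with connected fibers onto a projective variety $X$ with $0<\dim X<\dim Y$. The pullback of an ample divisor along a fibration is nef and nonzero, but not big. Fibrations are therefore ruled out if the nef cone of $Y$ meets the boundary of the pseudoeffective cone only at the origin. Gibney, Keel and Morrison proved that this is so for $\M_g$ when $g\ge2$ \cite{GKM}.

The absence of fibrations is not inherited by finite covers. An example is the moduli space $\Rb_g$ of stable Prym curves, which is finite over $\M_g$. The Prym map sends $\Rb_g$ to the Satake compactification of $A_{g-1}$, and it has positive-dimensional fibers for $g\le5$. The \emph{fibration problem}, as it is called in \cite{BM}, thus has to be solved afresh for the moduli spaces of curves with level structure.

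Let $\M_g[\ell]$ be the normalization of $\M_g$ in the moduli space of smooth curves with a symplectic basis of $H_1(C,\Z/\ell)$. An \emph{$F$-divisor} on $\M_g[\ell]$, or on an intermediate cover of $\M_g$, is a real numerical divisor class with nonnegative degree on each component of the locus of curves with at least $3g-4$ nodes. Every nef class is an $F$-divisor.

\begin{theorem}\label{main}
There is an integer $g_0$ such that, for all $g\ge g_0$ and all $\ell\ge1$, every nonzero $F$-divisor on $\M_g[\ell]$ is big. In particular $\M_g[\ell]$ has no fibrations.
\end{theorem}

By the congruence subgroup property \cite{BMS}, the theorem applies to the cover defined by any finite index subgroup of the mapping class group that contains the Torelli group. The number $g_0$ is not computed here. In level two there are explicit bounds. Write $\Sp_g^{+}$ and $\Sp_g^{-}$ for the moduli spaces of even and odd stable spin curves.

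\begin{theorem}\label{two}
Every nonzero $F$-divisor is big
\begin{enumerate}
\item on $\Sp_g^{+}$ and $\Sp_g^{-}$ for $g\ge5$;
\item on $\Rb_g$ for $g\ge6$;
\item on $\M_g[2]$ for $g\ge47$.
\end{enumerate}
For $g\ge 2$, the space $\Rb_g$ has a fibration if and only if $g\le5$.
\end{theorem}

The difficulty is that the divisor of irreducible nodal curves splits on $\M_g[\ell]$ into components indexed by the primitive vectors of $(\Z/\ell)^{2g}$ up to sign. A divisor has a separate coefficient on each component, while families of elliptic tails bound only certain means of these coefficients. Normalize the coefficient of the Hodge class to be $1$. The classical effective divisors on $\M_g$ can absorb boundary coefficients that stay below $1/6$. It is shown in Section \ref{rare} that all but an exponentially small proportion of the coefficients of an $F$-divisor are at most $0.1666$. The remaining ones are handled in Section \ref{reduction} by an estimate for Weil--Petersson volumes.

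\bigskip

\noindent\textit{Previous Results.}
Fibrations of $\M_{g,n}$ are described for $g\ge1$ in \cite{GKM}. Bruno and Mella give a conjectural description in genus zero and prove several cases of it \cite{BM}. For large $g$ an $F$-divisor on $\M_g$ need not be nef, by Alexeev's counterexample to the $F$-conjecture \cite{Al}.

The argument of \cite{GKM} uses the Cornalba--Harris inequality, and it shows that a nonconstant morphism from $\M_g$ contracts no curve meeting the interior. That statement is false for $\Rb_g$ in every genus, since the Prym map contracts families of hyperelliptic curves. We know of no earlier solution of the fibration problem for covers in large genus.

The technique of combining the inequalities given by one-dimensional strata, so as to write a divisor as a known class plus an effective boundary, is that of \cite{KM}, \cite{GKM} and \cite{Gi}. Proving bigness by counting the conditions imposed along the boundary goes back to Tai \cite{Ta}. The Picard groups needed here were computed by Hain \cite{Ha} and Putman \cite{Pu}.

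\section{Definitions and Notation}

Throughout, $g\ge5$. A class on an intermediate cover is an $F$-divisor, or is big, exactly when its pullback to $\M_g[\ell]$ is. So it will always be assumed that $4$ divides $\ell$. The symbol $\avg$ denotes the mean over a finite set. The \emph{density} of a subset is its proportion in the ambient set.

\subsection{Curves and vectors}
Let $\Sigma$ be a closed oriented surface of genus $g$, with mapping class group $\Mod$. A \emph{curve on $\Sigma$} is an isotopy class of essential simple closed curves. Put $H=H_1(\Sigma,\Z/\ell)$, with intersection form $\la\ ,\ \ra$, and put $G=\mathrm{Sp}(H)$. The map $\Mod\to G$ is onto, and its kernel is denoted by $\Gamma$. Standard facts about $\Mod$ can be found in \cite{FM}.

A tuple of vectors in $H$ is \emph{unimodular} if it is linearly independent modulo every prime dividing $\ell$. A single such vector is \emph{primitive}. A unimodular tuple of pairwise orthogonal vectors will be called a \emph{frame}. By Witt's theorem, $G$ is transitive on unimodular tuples with a given Gram matrix. In particular, every frame is the beginning $e_1,\dots,e_k$ of the symplectic basis $e_i,f_i$ given by some decomposition of $\Sigma$ into $g$ handles.

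The stabilizer of an oriented nonseparating curve maps onto the stabilizer in $G$ of its class. Hence the $\Gamma$-orbits of nonseparating curves correspond to the primitive vectors up to sign.

\subsection{Divisors}
Write $Y=\M_g[\ell]$ and $p:Y\to\M_g$. The variety $Y$ has finite quotient singularities, and $G$ acts on it. The usual stack classes $\lambda$, $\delta_i$, $\delta=\sum\delta_i$ and $\kappa=12\lambda-\delta$ are identified with their pullbacks to $Y$. The class $\lambda$ is big and $\kappa$ is ample.

The boundary components $\Delta_\gamma$ of $Y$ correspond to the $\Gamma$-orbits of curves $\gamma$ on $\Sigma$. Let $\delta_\gamma$ be the part of the $\mathbb Q$-divisor $\delta$ supported on $\Delta_\gamma$. Near a point where $\gamma_1,\dots,\gamma_k$ have been pinched, $Y$ is a finite quotient of an abelian cover of the Kuranishi space, branched along the zeros of the smoothing parameters $t_1,\dots,t_k$. On this cover
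\begin{equation}\label{local}
\delta_\gamma=\sum_{\gamma_i\in\Gamma\gamma}\operatorname{div}(t_i).
\end{equation}

For $g\ge5$, the rational Picard group of the interior of $Y$ is spanned by $\lambda$ (\cite{Ha}, \cite{Pu}). So every divisor class on $Y$ can be written as
$$D=a\lambda-\sum_\gamma b(\gamma)\,\delta_\gamma ,$$
where the sum is over orbits and $b$ is a $\Gamma$-invariant function on curves. If $\gamma$ is nonseparating of class $\pm v$, we also write $b(v)=b(-v)$ and $\delta_v$ for $b(\gamma)$ and $\delta_\gamma$. The number $b(\varphi\gamma)$ makes sense for $\varphi\in G$.

\subsection{The inequalities satisfied by an $F$-divisor}

\begin{lemma}\label{F}
Let $D$ be an $F$-divisor.
\begin{enumerate}
\item If $T\subset\Sigma$ is a one-holed torus, then
$$12\avg_x b(x)\le a+b(\partial T),$$
where $x$ runs over the primitive vectors of $H_1(T,\Z/\ell)$.
\item If $(x,y,z)$ is a frame, then
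$$b(x+y)+b(x+z)+b(y+z)\le b(x)+b(y)+b(z)+b(x+y+z).$$
\item Let $\gamma$ be separating, and let $u$ and $w$ be primitive vectors supported on opposite sides of $\gamma$. Let $P\subset G$ be generated by the transvections in $u$, $w$ and $u\pm w$. Then
$$\avg_{\varphi\in P}b(\varphi\gamma)+b(u+w)+b(u-w)\le2b(u)+2b(w).$$
If $b$ is $P$-invariant, the first term is $b(\gamma)$.
\item If separating curves $\alpha,\beta,\gamma$ bound a pair of pants, then $b(\gamma)\le b(\alpha)+b(\beta)$.
\item If $\gamma$ is separating, then $b(\gamma)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subset\Sigma$ be a one-holed torus or a four-holed sphere, with essential boundary. Pinch $\partial W$ and a pants decomposition of the complement of $W$. This gives a one-dimensional stratum of $Y$, parametrized by a finite Galois cover of $\M_{1,1}$ or $\M_{0,4}$.

The degree of $D$ on it is computed from \eqref{local}. Each boundary circle of $W$ contributes $-\psi$ to the corresponding $\delta_\gamma$. At the cusps a curve inside $W$ is pinched, and the mapping class group $\Mod(W)$, which fixes the boundary, permutes transitively the cusps above each boundary point.

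On $\M_{1,1}$ the classes $\lambda,\psi,\delta_0$ have degrees in the ratio $1:1:12$, which gives (1). On $\M_{0,4}$ one has $\lambda=0$, and each $\psi$ class and boundary point has degree $1$. Therefore
\begin{equation}\label{sphere}
\sum_{j=1}^3\ \avg_{\varphi}b(\varphi\gamma_j)\le\sum_{i=1}^4b(\partial_iW).
\end{equation}
Here $\gamma_1,\gamma_2,\gamma_3\subset W$ realize the three ways of pairing the boundary circles, and $\varphi$ runs over the image of $\Mod(W)$ in $G$. If $\gamma_j$ is nonseparating, its homology class is fixed by $\Mod(W)$, so the mean is just $b(\gamma_j)$.

For (2), take $W$ with connected complement and boundary classes $x$, $y$, $z$ and $-x-y-z$.

For (3), glue along $\gamma$ two pairs of pants. The other two boundary circles of the first have class $\pm u$, and those of the second have class $\pm w$. The curves $\gamma_j$ are $\gamma$ and curves of classes $u+w$ and $u-w$. Since $\Mod(W)$ is generated by Dehn twists, its image is $P$.

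For (4), attach to the given pants, along $\gamma$, a pair of pants whose other two boundary circles have a primitive class $\pm w$. The curves $\gamma_j$ are $\gamma$ and two curves of class $\pm w$. The image of $\Mod(W)$ is generated by the transvection in $w$. This is induced by a boundary twist, which fixes $\gamma$. The terms $b(w)$ in \eqref{sphere} cancel, and (4) remains.

For (5), take $W$ on a side of $\gamma$ of genus at least $2$, bounded by $\gamma$ and three nonseparating curves. Up to sign, the $\gamma_j$ are homologous to those three curves.
\end{proof}

\subsection{Averages of a divisor}\label{averages}
For a subgroup $K\subset G$, the mean of the translates of an $F$-divisor $D$ under $K$ is again an $F$-divisor. It has the same coefficient $a$, and its boundary coefficients are $b_K(\gamma)=\avg_{\varphi\in K}b(\varphi\gamma)$. If $K$ is the stabilizer of a tuple of vectors, the tuple is used as the subscript.

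For a primitive vector $v$, a frame $(v,v')$ and $c\in\Z/\ell$, put
\begin{align*}
m_c(v)&=b_v(x), && (v,x)\text{ unimodular and }\la v,x\ra=c,\\
m(v)&=b_v(u),\quad r(v)=b_v(v-2u), && (v,u)\text{ a frame},\\
m(v,v')&=b_{v,v'}(u),\quad r(v,v')=b_{v,v'}(v-2u), && (v,v',u)\text{ a frame}.
\end{align*}
By Witt's theorem these numbers do not depend on the choice of $x$ or $u$. They are the means of $b(x)$, $b(u)$ and $b(v-2u)$ over all allowed choices.

\begin{lemma}\label{bounds}
Let $D$ be an $F$-divisor.
\begin{enumerate}
\item $b(x+y)\le b(x)+b(y)$ for every frame $(x,y)$.
\item $0\le b(v)\le a/5$ for every primitive vector $v$.
\item $0\le b(\gamma)\le2a/5$ for every separating curve $\gamma$.
\end{enumerate}
In particular, $a>0$ unless $D=0$.
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{F}(2) to $b_{x,y}$ and a frame $(x,y,z)$. The four terms involving $z$ all equal $m(x,y)$, and they cancel.

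(2) Lemma \ref{F}(2), applied to $b_v$ and a frame $(v,y,z)$, gives $b(v)\ge0$. Part (1), applied to $b_v$ and a frame $(u,v-u)$, gives $b(v)\le2m(v)$. Now choose handles with $v=e_1$, and let $T$ be the second handle. Lemma \ref{F}(3) with $u=e_2$ and $w=e_3$ gives $b_v(\partial T)\le2m(v)$. So $12m(v)\le a+2m(v)$ by Lemma \ref{F}(1), that is, $m(v)\le a/10$.

(3) Let $\Sigma_1$ be a side of $\gamma$ of genus at least $2$. Average $D$ over the image of $\Mod(\Sigma_1)$. This does not change $b(\gamma)$, and all nonseparating curves in $\Sigma_1$ now have the same coefficient $c$. Choose separating curves $\alpha,\beta\subset\Sigma_1$ that bound a pair of pants with $\gamma$, such that $\alpha$ cuts off a one-holed torus. Lemma \ref{F}(3), with $u$ and $w$ in the two pieces of $\Sigma_1$ cut off by $\alpha$ and $\beta$, gives $b(\alpha),b(\beta)\le2c$. Then $c\le a/10$ by Lemma \ref{F}(1), and $b(\gamma)\le4c$ by Lemma \ref{F}(4). The lower bound is Lemma \ref{F}(5).
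\end{proof}

From now on every nonzero $F$-divisor is scaled so that $a=1$.

\section{Reduction to a Density Estimate}\label{reduction}

Fix the number $\theta=0.1666$, which is slightly less than $1/6$. For an $F$-divisor $D$ with $a=1$, put
$$A(D)=\{v\in H \text{ primitive}\ :\ b(v)>\theta\}.$$
In this section Theorem \ref{main} is reduced to showing that $A(D)$ is small.

\begin{theorem}\label{reduce}
There are constants $\rho_0>0$ and $g_1$, independent of $\ell$, with the following property. If $g\ge g_1$ and $A(D)$ has density at most $\rho_0$ in $H$, then $D$ is big.
\end{theorem}

The proof uses two known results. The first provides effective divisors on $\M_g$.

\begin{slopetheorem}[\cite{HM}, \cite{EH}]
There is an effective $\mathbb Q$-divisor on $\M_g$ of class $E=\lambda-\sum_{i\ge0}\varepsilon_i\delta_i$, where $\varepsilon_i\ge\varepsilon_1$ for $i\ge1$ and
\begin{align*}
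\varepsilon_0&=\frac{g+1}{6(g+3)}, & \varepsilon_1&=\frac{g-1}{g+3} &&\text{if $g$ is odd},\\
\varepsilon_0&=\frac{k(k-1)}{6k^2+k-6}, & \varepsilon_1&=\frac{(2k-3)(3k-2)}{6k^2+k-6} &&\text{if $g=2k-2$}.
\end{align*}
\end{slopetheorem}

Thus $\varepsilon_0\ge1/8$ and $\varepsilon_1\ge1/2$ for $g\ge5$, and both inequalities are strict for $g\ge6$. Moreover $\varepsilon_0>7/44$ for $g\ge47$, and $\varepsilon_0\to1/6$ as $g\to\infty$.

\begin{corollary}\label{criterion}
A class $a\lambda-\sum b(\gamma)\delta_\gamma$ with $a>0$ is big if $b(\gamma)<a\varepsilon_0$ for all nonseparating $\gamma$ and $b(\gamma)<a\varepsilon_1$ for all separating $\gamma$.
\end{corollary}

\begin{proof}
For small $\eta>0$, the class is the sum of $\eta\lambda$, $(a-\eta)E$ and an effective boundary.
\end{proof}

The second result concerns intersection numbers. On $\M_{g,n}$, let $\kappa=12\lambda-\delta+\sum\psi_i$. This class is ample, and the $\psi_i$ are nef. By \cite{Mi1}, the Weil--Petersson volume polynomial is
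$$V_{g,n}(L_1,\dots,L_n)=\int_{\M_{g,n}}\exp\Big(2\pi^2\kappa+\tfrac12\sum L_i^2\psi_i\Big).$$

\begin{volumetheorem}[\cite{Mi2}, Section 3]
One has $V_{g-1,2}(L,L)\le e^{L}\,V_{g-1,2}(0,0)$ for $L\ge0$. The ratio $V_{g-1,2}(0,0)/V_{g,0}$ is at most a constant $C$ independent of $g$.
\end{volumetheorem}

For a set $A=-A$ of primitive vectors, let $\delta_A$ be the sum of the $\delta_v$ over $v\in A/\pm$.

\begin{lemma}\label{volume}
For each $t>0$ there is a $\rho>0$, independent of $g$ and $\ell$, such that $\kappa-t\delta_A$ is big whenever $A$ has density at most $\rho$ in $H$.
\end{lemma}

\begin{proof}
Put $d=3g-3$ and $D_\tau=\kappa-\tau\delta_A$. Let $\rho'$ be the proportion of the primitive vectors that lie in $A$. Then $\rho'\le2\rho$.

On a smooth projective variety of dimension $d$, the volume function is $C^1$ on the big cone. Its derivative at a rational class $B$, in the direction of a prime divisor $Z$, is $d$ times the restricted volume of $B$ along $Z$ \cite[Theorem A and Corollary C]{BFJ}. The derivative is therefore at most $d\cdot\vol(B|_Z)$.

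Apply this on a resolution of $Y$. A class pulled back from $Y$ has volume zero on each exceptional divisor. So if $\delta_A=\sum c_v\Delta_v$, and $\tau\ge0$ is rational with $D_\tau$ big, then
\begin{equation}\label{derivative}
-\frac{\partial}{\partial\tau}\vol(D_\tau)\le d\sum c_v\vol(D_\tau|_{\Delta_v}).
\end{equation}

Let $\xi:\M_{g-1,2}\to\M_g$ be the gluing map. It has normal class $-\psi_1-\psi_2$, and it satisfies $\xi^*\kappa=\kappa$ and $\xi_*[\M_{g-1,2}]=2\delta_0$ (see \cite{ACG}). Choose a normal projective variety that maps generically finitely onto both $\Delta_v$ and the stack $\M_{g-1,2}$, compatibly with their maps to $\M_g$.

By \eqref{local}, the pullback of $\delta_A$ to this variety is $-\psi_1-\psi_2$ plus an effective divisor, which comes from the other nodes. So the volume of the pullback of $D_\tau$ is at most that of the pullback of the nef class $\kappa+\tau(\psi_1+\psi_2)$. Since $G$ permutes the $\delta_v$ transitively, $p_*\delta_A=\rho'\deg(p)\,\delta_0$. Hence
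$$\sum c_v\vol(D_\tau|_{\Delta_v})\le\frac{\rho'\deg(p)}{2}\int_{\M_{g-1,2}}\big(\kappa+\tau(\psi_1+\psi_2)\big)^{d-1}.$$
On the other hand $\vol(D_0)=\deg(p)\int_{\M_g}\kappa^d$. With $L=2\pi\sqrt\tau$, inequality \eqref{derivative} becomes
$$-\frac{1}{\vol(D_0)}\frac{\partial}{\partial\tau}\vol(D_\tau)\le\pi^2\rho'\,\frac{V_{g-1,2}(L,L)}{V_{g,0}}\le2\pi^2C\rho\,e^{2\pi\sqrt\tau}.$$

Choose $\rho$ with $2\pi^2C\rho\,t\,e^{2\pi\sqrt t}\le1/2$. Then $\vol(D_\tau)\ge\vol(D_0)/2$ for as long as $\tau\le t$ and $D_\tau$ is big. The volume is continuous and vanishes on the boundary of the big cone, so $D_\tau$ is big for all $\tau\in[0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduce}]
Put $\eta=1/5000$, so that $(1-\eta)/6>\theta$. Choose $g_1$ such that $(1-\eta)\varepsilon_0\ge\theta$ for $g\ge g_1$. Note also that $(1-\eta)\varepsilon_1\ge2/5$. Put $t=12/(5\eta)$, and let $\rho_0$ be the constant given by Lemma \ref{volume} for this $t$. By Lemma \ref{bounds},
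$$D-(1-\eta)E-\frac{\eta}{12}\big(\kappa-t\,\delta_{A(D)}\big)$$
is an effective sum of boundary divisors. Since $E$ is effective and $\kappa-t\delta_{A(D)}$ is big, $D$ is big.
\end{proof}

\section{Numerical Criteria in Level Two}

In this section Theorem \ref{two} is proved. Write $\bar x$ for the image of $x$ in $H/2H$. The space $\Rb_g$ is the quotient of $Y$ by the stabilizer of a nonzero vector $\bar v\in H/2H$. The spaces $\Sp_g^\pm$ are the quotients by the stabilizers of quadratic forms $q:H/2H\to\Z/2$ refining the intersection form.

The following bounds for $\Rb_g$ will also be needed for arbitrary level.

\begin{proposition}\label{prym}
Let $D$ be an $F$-divisor with $a=1$ whose coefficients are invariant under the stabilizer of $\bar v\ne0$. Write $b(x)=b''$ if $\bar x=\bar v$, write $b(x)=b'$ for the other $x$ with $\la\bar x,\bar v\ra=0$, and write $b(x)=b^r$ if $\la\bar x,\bar v\ra=1$. Then
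$$b'\le\frac1{10},\qquad b''\le2b',\qquad b^r\le\frac18-\frac{b'}4,\qquad b''\le\frac7{44},$$
and $b(\gamma)\le2\max\{b',b''\}$ for every separating curve $\gamma$.
\end{proposition}

\begin{proof}
Lemma \ref{bounds}(1) gives $b''\le2b'$. Put $\sigma=4b'-2b''$. A separating curve is of one of three types:
\begin{itemize}
\item[(I)] $\bar v$ has a nonzero component on both sides;
\item[(II)] $\bar v$ is supported on one side, of genus at least $2$;
\item[(III)] $\bar v$ is supported on one side, of genus $1$.
\end{itemize}
Lemma \ref{F}(3) will be used only with $\bar u$ and $\bar w$ orthogonal to $\bar v$, so that $b$ is $P$-invariant.

In types I and II one can arrange that $\bar u$, $\bar w$ and $\bar u+\bar w$ are all different from $\bar v$. This gives $b(\gamma)\le2b'$. In type III, the choice $\bar u=\bar v$ gives $b(\gamma)\le2b''$. This proves the last assertion.

In type I, the choice $\bar u+\bar w=\bar v$ gives $b(\gamma)\le\sigma$. A curve of type II bounds a pair of pants with two curves of type I, and a curve of type III bounds one with two curves of type II. By Lemma \ref{F}(4), $b(\gamma)\le2\sigma$ in type II and $b(\gamma)\le4\sigma$ in type III.

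Now apply Lemma \ref{F}(1) to one-holed tori with boundary of types I, II and III. The results are
$$4b'+8b^r\le1+2b',\qquad 12b'\le1+\min\{2b',2\sigma\},\qquad4b''+8b^r\le1+4\sigma.$$
The bounds for $b^r$ and $b'$ follow from the first two.

Lemma \ref{F}(2), for a frame whose three vectors have odd pairing with $\bar v$, gives $3b'\le4b^r$. Since $4b'=2b''+\sigma$, the second and third inequalities above imply
$$6b''+\sigma\le1,\qquad 7b''-\tfrac52\sigma\le1.$$
Five times the first plus twice the second is $44b''\le7$.
\end{proof}

\begin{corollary}\label{class}
Let $D$ be any $F$-divisor on $Y$ with $a=1$. The mean of $b$ over the primitive vectors with a given reduction modulo $2$ is at most $7/44$.
\end{corollary}

\begin{proof}
Average $D$ over the stabilizer of that reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Pull the divisor back to $Y$ and scale it so that $a=1$. By averaging, its coefficients may be taken to be invariant under the relevant subgroup of $G$. The separating coefficients are at most $2/5<\varepsilon_1$.

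(1) Write $b(x)=b_i$ when $q(x)=i$. Let $T$ be a one-holed torus. Apply Lemma \ref{F}(3) to $\partial T$, with $u$ supported in $T$ and $q(w)=0$. Since $q(u\pm w)=q(u)$, this gives $\avg_{\varphi\in P}b(\varphi\,\partial T)\le2b_0$.

If $u,f$ is a basis for the homology of $T$, then the homology of each $\varphi T$ has a basis $u,f+kw$. So $q$ has the same Arf invariant on all of these tori. Average Lemma \ref{F}(1) over them. For Arf invariants $1$ and $0$ respectively, one obtains
$$12b_1\le1+2b_0,\qquad 8b_0+4b_1\le1+2b_0.$$
Lemma \ref{F}(2) with $q(x)=q(y)=q(z)=1$ gives $3b_0\le4b_1$. Hence $b_0\le1/9$ and $b_1\le11/108$. Both are less than $1/8$, so Corollary \ref{criterion} applies.

(2) A theta-null divisor on $\Rb_g$ will be used (compare \cite{FGSV}). The theta constant of an even quadratic form $q$ has weight $1/2$ and does not vanish identically on the Jacobian locus. If $q(x)=1$, its Fourier expansion shows that it vanishes to order at least $1/8$ in the smoothing parameter of a node with vanishing cycle $x$ \cite{Ig}.

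There are $2^{2g-2}$ even forms with $q(\bar v)=1$. For $\bar x\ne0,\bar v$, the number of these with $q(\bar x)=1$ is $2^{2g-3}$ if $\la\bar x,\bar v\ra=0$, and $2^{2g-3}-2^{g-2}$ otherwise. These counts follow from the identities $\sum_q(-1)^{q(y)}=0$ for $y\ne0$ and $\sum_q(-1)^{\mathrm{Arf}(q)+q(y)}=2^g$ for all $y$.

The product of the theta constants with $q(\bar v)=1$ thus shows that
$$\Theta=8\lambda-2\delta''-\delta'-(1-2^{1-g})\,\delta^r$$
is the class of an effective $\mathbb Q$-divisor. Here $\delta''$, $\delta'$ and $\delta^r$ are the sums of the $\delta_x$ of the three kinds in Proposition \ref{prym}.

Put $\mu=\max\{0,b''-1/8\}$. Then $\mu\le1/24$ and $\mu\le2b'$. The class $D-\mu\Theta$ has $\lambda$-coefficient $a_1=1-8\mu\ge2/3$. Its nonseparating coefficients are
$$b''-2\mu,\qquad b'-\mu,\qquad b^r-\mu+2^{1-g}\mu .$$
By Proposition \ref{prym}, each of these is at most $1/8-\mu=a_1/8$, and the separating coefficients are at most $1/3\le a_1/2$. For $g\ge6$, Corollary \ref{criterion} shows that $D-\mu\Theta$ is big. Hence $D$ is big.

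(3) Here $b(v)$ depends only on $\bar v$, so $b(v)\le7/44$ by Corollary \ref{class}. This is less than $\varepsilon_0$ for $g\ge47$, and Corollary \ref{criterion} applies.

Finally, by Borel's extension theorem \cite{Bo}, the Prym map extends to a nonconstant morphism from $\Rb_g$ to the Satake compactification of $A_{g-1}$. For $2\le g\le5$ one has $g(g-1)/2<3g-3$, so its Stein factorization is a fibration.
\end{proof}

\section{Large Coefficients Are Rare}\label{rare}

Together with Theorem \ref{reduce}, the following result proves Theorem \ref{main}.

\begin{theorem}\label{density}
There is a constant $g_2$ such that, for all $g\ge g_2$, all $\ell$ and all $F$-divisors $D$ with $a=1$, the set $A(D)$ has density less than $2^{-g/10}$ in $H$.
\end{theorem}

The proof has three steps. First, two coefficients $b(v)$ and $b(v')$ are bounded in terms of the averages of Section \ref{averages}. Next, for most vectors these averages are identified with quantities that depend only on level four. Last, level four is compared with level two.

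In this section $g\ge30$, and the constants in $O(\cdot)$ are absolute.

\subsection{Inequalities between averages}
For a primitive vector $v$, put $n(v)=\sum_c\pi_c\,m_c(v)$, where $\pi_c$ is the proportion of the primitive vectors of $(\Z/\ell)^2$ with second coordinate $c$.

\begin{lemma}\label{ineq}
Let $D$ be an $F$-divisor with $a=1$, and let $(v,v',u)$ be a frame. Then
\begin{align}
b(v)+b(v')+b_{v,v'}(v+v'-2u)&\le4m(v,v'),\label{i1}\\
b(v)+2b(v')&\le4m(v,v')+r(v,v'),\label{i2}\\
b(v)+r(v)+12n(v)&\le1+4m(v),\label{i3}\\
2b(v)+2r(v,v')+4m(v,v')&\le1.\label{i4}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{F}(2) to $b_{v,v'}$ and the frame $(u,v-u,v'-u)$. Each of the four vectors on the right completes $(v,v')$ to a frame, so this is \eqref{i1}.

The pair $(v+v'-2u,\,2u-v)$ is a frame with sum $v'$. By Lemma \ref{bounds}(1),
$$b(v')\le b_{v,v'}(v+v'-2u)+r(v,v').$$
Adding this to \eqref{i1} gives \eqref{i2}.

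Now choose handles with $u=e_1$, $v=e_1+e_2$ and $v'=e_3$. Let $T$ be the first handle and $\alpha=\partial T$. Lemma \ref{F}(3), applied to $b_v$ and the vectors $e_1,e_2$, gives
$$b_v(\alpha)\le4m(v)-b(v)-r(v).$$
If $x=c'e_1+cf_1$ is primitive, then $(v,x)$ is unimodular and $\la v,x\ra=c$. So Lemma \ref{F}(1) reads $12n(v)\le1+b_v(\alpha)$. This proves \eqref{i3}.

Let $\gamma$ bound the fourth handle, and let $\beta$ separate the first and fourth handles from the others, so that $\alpha,\beta,\gamma$ bound a pair of pants. Both $\alpha$ and $\beta$ separate $e_1$ from $e_2$. By Lemma \ref{F}(3) and (4),
$$b_{v,v'}(\gamma)\le2\big(4m(v,v')-b(v)-r(v,v')\big).$$
Lemma \ref{F}(1) for the fourth handle gives $12m(v,v')\le1+b_{v,v'}(\gamma)$, and \eqref{i4} follows.
\end{proof}

\subsection{Typical values of the averages}
For functions on a finite set, write $F\approx F'$ if $\avg|F-F'|=O(2^{-g})$.

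Given a frame of length $k\le2$, the vectors orthogonal to it that fail to extend it have density at most $\sum_{s\text{ prime}}s^{2k-2g}=O(2^{-g})$ in its orthogonal complement. The same kind of bound holds for the vectors $x$ with $\la v,x\ra=c$ for which $(v,x)$ is not unimodular. Bounded functions will be extended by zero over such exceptional sets, which does not affect the relation $\approx$. In particular, $b$ is regarded as a function on $H$ with values in $[0,1/5]$.

The first assertion below is a standard character sum estimate, a form of Lindsey's lemma.

\begin{lemma}\label{char}
Let $V$ be $H$, or $v^\perp$ for a primitive vector $v$. Let $F$ be a function on $V$ with $|F|\le1$.
\begin{enumerate}
\item If $\chi$ is a character of $\Z/\ell$ of order $d$, then
$$\avg_{x\in V}\Big|\avg_{y\in V}F(y)\chi(\la x,y\ra)\Big|\le d^{\,1-g}.$$
\item For each $c\in\Z/\ell$, as functions of $x\in V$,
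$$\avg_{y\in V,\ \la x,y\ra=c}F(y)\ \approx\ \avg_{y\in V}F(y).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the square of the left side of (1) is at most
$$\avg_{y,y'}\Big|\avg_x\chi(\la x,y-y'\ra)\Big|.$$
The inner mean is $1$ if $y-y'$ is orthogonal to $V$ modulo $d$, and $0$ otherwise. The first case has probability at most $d^{\,2-2g}$.

For $x$ outside a set of density $O(2^{-g})$, the form $\la x,\cdot\ra$ maps $V$ onto $\Z/\ell$. For such $x$, the left side of (2) equals $\sum_\chi\chi(-c)\avg_yF(y)\chi(\la x,y\ra)$. The trivial character gives the right side. There are at most $d$ characters of order $d$, and $\sum_{d\ge2}d^{\,2-g}=O(2^{-g})$.
\end{proof}

The average $r(v)$ is not close to a constant. Write $x\sim y$ if $\bar x=\bar y$ and $\la x,y\ra\equiv0\pmod4$. Since
$$\la v+2z,v+2z'\ra\equiv2\la v,z'-z\ra\pmod4,$$
this is an equivalence relation. It divides the primitive vectors with a given reduction modulo $2$ into two \emph{half-classes} of equal size. The vector $v+2z$ is in the half-class of $v$ exactly when $\la v,z\ra$ is even.

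Let $N\subset G$ be the normal subgroup of all $\varphi$ with $\varphi x\sim x$ for every $x$. It is the image of Igusa's group $\Gamma_g(2,4)$ \cite{Ig}.

The group $N$ is transitive on each half-class. Indeed, it contains the kernel of reduction modulo $4$, which is transitive on the primitive vectors with a given reduction modulo $4$. So it suffices to treat $\ell=4$. If $\la v,z\ra$ is even and $\la v,f\ra=1$, then $x\mapsto x+2\la x,f\ra z+2\la x,z\ra f$ belongs to $N$ and sends $v$ to $v+2z$.

Thus $b_N(v)$ is the mean of $b$ over the half-class of $v$.

\begin{lemma}\label{half}
As functions of $v\in H$, one has $r(v)\approx b_N(v)$.
\end{lemma}

\begin{proof}
It suffices to prove this on each coset $Q\ne2H$ of $2H$. Let $v\in Q$ be primitive. Since $v^\perp$ is a direct summand of $H$, one has $v+2v^\perp=Q\cap v^\perp$. This set has density $2/\ell$ in $Q$. Hence
$$r(v)=\frac12\sum_\chi\ \avg_{y\in Q}b(y)\chi(\la v,y\ra)+O(2^{-g}).$$
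The four characters with $\chi^4=1$ together contribute the mean of $b$ over $\{y\in Q: y\sim v\}$, which is $b_N(v)+O(2^{-g})$.

Suppose that $\chi^4$ has order $d\ge2$. Write $v=v_0+2x$ with $v_0\in Q$ fixed, and write the difference of two elements of $Q$ as $2z$. As in Lemma \ref{char},
$$\avg_{v\in Q}\Big|\avg_{y\in Q}b(y)\chi(\la v,y\ra)\Big|^2\le\avg_{z\in H}\Big|\avg_{x\in H}\chi(4\la x,z\ra)\Big|=d^{-2g}.$$
There are at most $4d$ such characters for each $d$. Their total contribution therefore has mean absolute value $O(2^{-g})$.
\end{proof}

\subsection{Divisors invariant under $N$}
Corollary \ref{class} bounds the mean of $b_N$ over two complementary half-classes. It remains to show that one of the two can seldom carry a much larger value than that bound. The configuration of vectors used for this is the one underlying the Peres--Mermin square \cite{Me}.

\begin{proposition}\label{four}
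Let $D$ be an $F$-divisor with $a=1$ whose coefficients are $N$-invariant. Put $\theta'=95/572$. Then the set $B$ of primitive vectors $v$ with $b(v)>\theta'$ has density $O(2^{-g/5})$.
\end{proposition}

\begin{proof}
Let $(v,v',u)$ be a frame. Since $N$ is normal, $b_{v,v'}$ is $N$-invariant. So $r(v,v')=b(v)$ and $b_{v,v'}(v+v'-2u)=b(v+v')$. Now \eqref{i1} and \eqref{i4} give
$$5b(v)+b(v')+b(v+v')\le1.$$
Put $\zeta=1-6\theta'$. Since $B=-B$, it follows that
\begin{equation}\label{small}
b(v\pm v')<\zeta\quad\text{whenever $v,v'\in B$ form a frame.}
\end{equation}

We claim that $B$ does not contain five vectors $v,x_1,z_1,x_2,z_2$ such that $\la x_1,z_1\ra=\la x_2,z_2\ra=1$ and all other pairs are orthogonal. Suppose that it does. Such a tuple is automatically unimodular, because $v$ is primitive. Put
$$y=(x_1+x_2)+(z_1-z_2),\qquad y'=(x_1+z_2)+(z_1+x_2).$$
Each of the four vectors in parentheses has coefficient less than $\zeta$, by \eqref{small}. In each of the two sums, the two vectors in parentheses form a frame. So $b(y),b(y')<2\zeta$ by Lemma \ref{bounds}(1).

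The same lemma, applied to the frames $(v+y,-y)$ and $(v+y',-y')$, shows that both $b(v+y)$ and $b(v+y')$ exceed
$$\theta'-2\zeta=13\theta'-2=\frac7{44}.$$
But $v+y'=(v+y)+2z_2$ and $\la v+y,z_2\ra=1$. So these two vectors lie in the two different half-classes of one class modulo $2$. As $b$ is constant on half-classes, this contradicts Corollary \ref{class}. The claim is proved.

Let $(c_{ij})$ be the Gram matrix in the claim, and let $\rho$ be the density of $B$. By the claim,
$$0=\avg_{w_1,\dots,w_5\in H}\ \prod_i1_B(w_i)\prod_{i<j}\Big(\sum_\chi\chi(\la w_i,w_j\ra-c_{ij})\Big).$$
Expand the right side as a sum over systems $(\chi_{ij})$ of ten characters. The trivial system contributes $\rho^5$.

Suppose that the largest order in a system is $d\ge2$, attained by $\chi_{ij}$. Fix the three variables other than $w_i$ and $w_j$. Then Lemma \ref{char}(1) bounds the absolute value of the term by $d^{\,1-g}$. There are at most $d^{20}$ such systems. Hence $\rho^5\le\sum_{d\ge2}d^{\,21-g}=O(2^{-g})$.
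\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Suppose that $A=A(D)$ has density $\rho\ge2^{-g/10}$. Let $\bar m$ be the mean of $b$ over $H$, and let $\rho(v)$ be the density of $A\cap v^\perp$ in $v^\perp$. By Lemmas \ref{char}(2) and \ref{half}, as functions of $v\in H$,
$$m(v)\approx\bar m,\qquad n(v)\approx\bar m,\qquad\rho(v)\approx\rho,\qquad r(v)\approx b_N(v).$$
By Markov's inequality, all four differences are at most $2^{-g/2}$ in absolute value outside a set of density $O(2^{-g/2})$. By Proposition \ref{four}, $b_N(v)\le\theta'$ outside a set of density $O(2^{-g/5})$. If $g$ is large, there is a vector $v\in A$ outside both sets. Fix it.

Apply Lemma \ref{char}(2) on $V=v^\perp$ to the functions $u\mapsto b(u)$ and $u\mapsto b(v-2u)$. As functions of $v'\in v^\perp$,
$$m(v,v')\approx m(v),\qquad r(v,v')\approx r(v).$$
For large $g$ one has $\rho(v)\ge\rho/2$. So there is a vector $v'\in A$ such that $(v,v')$ is a frame and these two differences are also at most $2^{-g/2}$ in absolute value.

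Add twice \eqref{i2} to \eqref{i3}. The result is
$$3b(v)+4b(v')\le1+\big(2r(v,v')-r(v)\big)+\big(8m(v,v')+4m(v)-12n(v)\big).$$
The first parenthesis is at most $\theta'+O(2^{-g/2})$, and the second is $O(2^{-g/2})$. Therefore
$$7\theta\le1+\theta'+O(2^{-g/2}).$$
But $7\theta=1.1662$, while $1+\theta'=667/572<1.1661$. This is a contradiction once $g$ exceeds an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $g_0\ge\max\{g_1,g_2\}$ with $2^{-g_0/10}\le\rho_0$. A nonzero $F$-divisor can be scaled to have $a=1$, by Lemma \ref{bounds}. For $g\ge g_0$, Theorems \ref{density} and \ref{reduce} show that it is big.
\end{proof}

\section{Scope of the Results}

Some hypothesis on the genus in Theorem \ref{main} is necessary. For even $\ell$ and $g\le5$, the space $\M_g[\ell]$ is finite over $\Rb_g$ and so has a fibration.

The value of $g_0$ produced by the proof is large, because $\varepsilon_0$ has to exceed $\theta$. For general $\ell$, the range $6\le g<g_0$ is left open. Theorem \ref{two} makes it natural to ask whether one can take $g_0=6$.

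The proof uses two features of level structures: the rational Picard group of the interior is spanned by $\lambda$, and the nonseparating boundary components are indexed by homology classes. It does not treat covers defined by subgroups that do not contain the Torelli group.

\end{document}
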